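\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\title{A gap theorem for strongly pseudo-effective reflexive sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{mythm}{Theorem}
\newtheorem{mylem}{Lemma}
\newtheorem{myprop}{Proposition}
\newtheorem{mycor}{Corollary}
\newtheorem{mydef}{Definition}
\theoremstyle{definition}
\newtheorem{myex}{Example}
\newtheorem{myrem}{Remark}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}
\def\N{\mathbb{N}}\def\P{\mathbb{P}}\def\D{\mathbb{D}}\def\Ex{\mathbb{E}}
\def\cO{\mathcal{O}}\def\cJ{\mathcal{J}}\def\cK{\mathcal{K}}
\def\eps{\varepsilon}\def\one{\mathbf{1}}
\def\ini{\operatorname{in}}\def\dv{\operatorname{div}}\def\tr{\operatorname{tr}}
\def\stateparagraph{\medskip\noindent}
\begin{document}
\maketitle

\begin{abstract}
We show that for every compact K\"ahler manifold $(X,\omega)$ there is a constant
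$\delta>0$ with the following property. A reflexive sheaf of rank $r$ and degree
at most $\delta$ is a numerically flat vector bundle as soon as its tautological
line bundle has one singular metric with curvature at least $-\frac\delta r\omega$
whose singularities do not dominate $X$. The order $1/r$ is optimal. Up to a
quasi-\'etale cover, the same holds on compact K\"ahler klt spaces. The proof
bounds the second Segre class by an iterated regularisation of the metric.
\end{abstract}

\section{Introduction}
A vector bundle on a compact K\"ahler manifold is numerically flat when it is nef
together with its dual. By the work of Demailly, Peternell and Schneider
\cite{DPS94}, these bundles are exactly the iterated extensions of Hermitian flat
bundles. In classification problems they often arise as direct images, whose
positivity is only known at a general point. One therefore needs flatness criteria
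which allow singular metrics.

Wu \cite{Wu20} proved that a strongly pseudo-effective (strongly psef) vector
bundle or reflexive sheaf with $c_1=0$ on a compact K\"ahler manifold is a
numerically flat vector bundle. For the projective case see \cite{HP19},
\cite{CCM21}, \cite{HIM22}. Cao, Deng and Matsumura \cite{CDM26} have since
extended the criterion to compact K\"ahler klt spaces, and to stable sheaves on
normal compact K\"ahler spaces. They also proved the structure theorem of
\cite{DPS94} on every compact complex manifold. Algebraic counterparts are studied
by Langer \cite{Lan26}.

The analytic criteria ask for a metric on $\cO_{\P(E)}(1)$ with curvature at least
$-\eps\omega$ for \emph{every} $\eps>0$. We ask whether \emph{one} value of $\eps$,
fixed before the sheaf is chosen, is enough, and how large it can be. Call $E$
\emph{strongly $\eps$-psef} if such a metric exists over the locally free locus of
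$E$ and has zero Lelong numbers along at least one fibre (Definition \ref{def}).
We write $n=\dim X$ and $\deg E=c_1(E)\cdot\omega^{n-1}$.

\stateparagraph
{\bf Main Theorem.} {\it Let $(X,\omega)$ be a compact K\"ahler manifold. There is
$\delta=\delta(X,\omega)>0$ such that every reflexive sheaf $E$ of any rank $r$
which is strongly $(\delta/r)$-psef and has $\deg E\le\delta$ is a numerically flat
vector bundle.}

\medskip
This contains the main theorem of \cite{Wu20} and its version for reflexive sheaves.
The order $1/r$ cannot be improved on any $X$ which maps onto a curve of positive
genus (Example \ref{ex1}). Without the K\"ahler assumption the statement fails
already in rank two (Example \ref{ex2}).

Suppose for a moment that $c_1(E)=0$ and that the metric is smooth. Positivity of
the second Segre class then gives
$c_2(E)\cdot\omega^{n-2}\le\binom{r+1}2\eps^2\omega^n$, and one can hope to conclude
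by integrality. For singular metrics this inequality is false: on $\P^2$, the
strongly $1$-psef bundles of rank two with $c_1=0$ have unbounded $c_2$
(Example \ref{ex3}). The point is that a bound reappears when $r\eps$ is small.

\stateparagraph
{\bf Main technical lemma.} {\it Assume $n\ge2$. There are $\delta_0,C>0$, depending
only on $(X,\omega)$, such that every strongly $\eps$-psef reflexive sheaf $E$ of
rank $r$ with $c_1(E)=0$ and $0<r\eps\le\delta_0$ satisfies
$c_2(E)\cdot\omega^{n-2}\le Cr\eps$.}

\medskip
The strategy is as follows. The error in the Segre inequality comes from the mass
which the metric puts over divisors of $X$. We replace the metric by the Bergman
metric of local $L^2$ sections of $S^mE$, where $\rho=m/(m+r)$ is a small fixed
number. Thus $m$ is small compared with the rank. This operation multiplies the
loss of positivity by about $\rho^{-1}$, but it multiplies the mass by about
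$\rho^2$. When it is iterated, the errors form a convergent geometric series.

The regularisation is a relative form of Demailly's \cite{Dem92}, close to
\cite[Proposition 1]{Wu20}. The use of Segre classes comes from \cite{Wu20}, and
direct images twisted by multiplier ideals also appear in \cite{CDM26}. To estimate
the mass we degenerate to monomials as in \cite{dFEM04}, \cite{dF06}, and obtain a
convex function as in \cite{BC11}. We then prove an inequality for convex functions
on a simplex, with constants independent of the dimension. It combines Gr\"unbaum's
inequality (applied to initial ideals also in \cite{Bai25}) with the low degree
argument of Kahn, Kalai and Linial \cite{KKL88}.

The method also works on singular spaces. The next result contains
\cite[Theorem 1.1(i)]{CDM26}, whose proof avoids the second Chern class.

\stateparagraph
{\bf Theorem A.} {\it Let $(X,\omega)$ be a normal compact K\"ahler space which is
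klt for some boundary. There is $\delta>0$ such that, for every strongly
$(\delta/r)$-psef reflexive sheaf $E$ of rank $r$ with $\deg E\le\delta$, the
reflexive pull-back of $E$ to some finite quasi-\'etale cover is a numerically flat
vector bundle.}

\medskip
As an application, numerical flatness is detected by a single symmetric power. We
write $S^{[m]}E=(S^mE)^{**}$.

\stateparagraph
{\bf Corollary.} {\it Let $A$ be a line bundle on a projective manifold $X$. There is
$K=K(X,A)$ such that a reflexive sheaf $E$ of rank $r$ with $c_1(E)=0$ is a
numerically flat vector bundle whenever $S^{[m]}E\otimes A$ is generically globally
generated for one integer $m\ge Kr$.}

\medskip
Section 2 contains the definitions and the examples, and Section 3 the
regularisation. The main technical lemma is proved in Section 4, the Main Theorem in
Section 5 and Theorem A in Section 6. Unless stated otherwise, $X$ is a connected
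compact K\"ahler manifold, normalised by $\int_X\omega^n=1$. We put
$dd^c=\frac i{2\pi}\partial\bar\partial$ and omit pull-backs from the notation.

\section{Strongly $\eps$-pseudoeffective sheaves}
Let $E$ be a reflexive sheaf of rank $r$. It is locally free on $X_0=X\setminus S$,
where $S$ is analytic of codimension at least $3$.

\begin{mydef}\label{def}
A weight of defect $t\ge0$ for $E$ is a quasi-psh function $\varphi\not\equiv-\infty$
on the total space of $E^*|_{X_0}$ such that
$$\varphi(\lambda\zeta)=\varphi(\zeta)+\log|\lambda|^2,\qquad dd^c\varphi\ge-t\omega.$$
Equivalently, it is a singular metric on $\cO(1)$ over $\P(E|_{X_0})$ with curvature
at least $-t\omega$. The weight is regular if its Lelong numbers vanish at all
non-zero points of some fibre. We call $E$ strongly $\eps$-psef if it has a regular
weight of defect $\eps$.
\end{mydef}

\begin{myrem}\label{rem1}
A weight which is finite at the non-zero points of a fibre is regular. Hence a sheaf
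which is strongly psef in the sense of \cite{Wu20}, or pseudo-effective in the sense
of \cite{CDM26}, is strongly $\eps$-psef for all $\eps>0$. Since psh functions extend
across analytic sets of codimension two, it is enough to give a weight outside such a
set. If $E$ is strongly $\eps$-psef, so is $E^{\oplus K}$, with the weight
$\max_i\varphi(\zeta_i)$.
\end{myrem}

Let $P$ be a resolution of the main component of $\P(E)$, obtained by blow-ups over
$S$, such that $\Xi=\pi^{-1}(S)$ is a divisor. Here $\pi:P\to X$ is the projection.
The manifold $P$ is compact K\"ahler. Let $H$ be the pull-back of $\cO_{\P(E)}(1)$ and
$\xi=c_1(H)$. As $\cO_{\P(E)}(1)$ is relatively ample, the class $\xi+t_*\omega$
contains a smooth semipositive form for some $t_*$ depending on $E$. We have
\begin{equation}\label{segre}
\pi_*\xi^{r-1}=1,\qquad \pi_*\xi^r=c_1(E),\qquad \pi_*\xi^{r+1}=c_1(E)^2-c_2(E),
\end{equation}
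because this holds on $X_0$ and $H^k(X,\Z)\simeq H^k(X_0,\Z)$ for $k\le4$.

\begin{mylem}\label{ext}
A weight of defect $t$ extends, for some integer $N$, to a singular metric on $H+N\Xi$
with curvature at least $-t\omega$.
\end{mylem}
\begin{proof}
Work over a small open set $U\subset X$, with generators $e_j$ of $E$ and $\theta_i$
of $E^*$, and a potential $\psi$ of $\omega$. The psh function
$(x,c)\mapsto\varphi(\sum c_i\theta_i(x))+t\psi(x)$ is defined outside a set of
codimension at least two. So it extends, and is locally bounded above.

The map $E^*\otimes E\to\mathcal End(E)$ is onto over $X_0$. By the Nullstellensatz
there are holomorphic functions $f_l$, with common zero set $U\setminus X_0$, and
$a_{lij}$ such that $f_l\zeta=\sum a_{lij}\zeta(e_j)\theta_i$ for all $\zeta\in E^*$.
By homogeneity we get, after shrinking $U$,
$$\varphi(\zeta)+\log\sum|f_l|^2\le\log\sum|\zeta(e_j)|^2+O(1).$$
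The first term on the right defines a smooth metric on $H$. If $s$ is a local
equation of $\Xi$, then $N\log|s|^2\le\log\sum|f_l|^2+O(1)$ for large $N$. Hence the
local weights $\varphi+N\log|s|^2$ of $H+N\Xi$ are bounded above, and they extend
across $\Xi$.
\end{proof}

\begin{myex}\label{ex1}
Let $f:X\to\Gamma$ be a surjection onto a curve of positive genus, with a K\"ahler
form $\omega_\Gamma$ of volume $1$. For $r\ge2$ let $F$ be a stable bundle on $\Gamma$
of rank $r-1$ and degree $-1$. By the Narasimhan--Seshadri theorem it has a metric of
curvature $-\frac1{r-1}\omega_\Gamma\otimes\mathrm{Id}$. If $f^*\omega_\Gamma\le a\omega$,
then $f^*(F\oplus\det F^{-1})$ is strongly $\frac a{r-1}$-psef. It has rank $r$ and
trivial determinant, and it is not nef.
\end{myex}

\begin{myex}\label{ex2}
On the Hopf manifold $(\C^n\setminus0)/(z\sim2z)$, $n\ge2$, the function $s\log|z|^2$
is the weight of a smooth metric on a flat line bundle $L_s$. For $s>0$, the bundle
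$L_s^{-1}$ has negative degree for a Gauduchon metric, so $L_s\oplus L_s^{-1}$ is not
nef. Yet its determinant is trivial and its curvature tends to $0$ with $s$.
\end{myex}

\begin{myex}\label{ex3}
Let $Z\subset\P^2$ consist of $k$ collinear points. The Serre construction gives a
vector bundle
$$0\to\cO(-1)\to E\to\mathcal I_Z(1)\to0$$
with $c_1(E)=0$ and $c_2(E)=k-1$. Since $H^0(\mathcal I_Z(2))\ne0$ and $H^1(\cO)=0$, the
bundle $E(1)$ is generically globally generated. Thus $E$ is strongly $1$-psef for the
Fubini--Study form, whatever $k$ is.
\end{myex}

\section{Regularisation}
What matters in the next statement is that the constant depends only on the base.
We denote multiplier ideals by $\cJ$.

\begin{myprop}\label{berg}
There is $C=C(X,\omega)$ with the following property. Let $\pi:P\to X$ be a surjective
projective morphism from a connected compact K\"ahler manifold. Let $(M,h)$ be a line
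bundle on $P$ with a singular metric of curvature at least $-T\omega$, $T\ge0$. Write
the image of
$$\pi^*\pi_*\big(\cO(K_P+M)\otimes\cJ(h)\big)\longrightarrow\cO(K_P+M)$$
as $\mathfrak b\otimes\cO(K_P+M)$, and assume $\mathfrak b\ne0$. Let $Y\to P$ be a smooth
modification with $\mathfrak b\cO_Y=\cO_Y(-B)$. Then the class
$K_P+M-B+C(T+1)\omega$ on $Y$ contains a smooth semipositive form.
\end{myprop}
\begin{proof}
Fix finitely many charts of $X$, with concentric balls $U_j(a)$ of radius $a\le4$, such
that the $U_j(1)$ cover $X$. The constants $C_i$ below depend only on these charts and
on $\omega$. Let $\mathcal H_j$ be the Hilbert space of holomorphic $M$-valued top forms
$u$ on $\pi^{-1}(U_j(3))$ with $\|u\|_j^2=\int|u|_h^2<\infty$. Fix a smooth metric
$|\cdot|$ on $K_P+M$ and put
$$\cK_j(w)=\sup_{\|u\|_j\le1}|u(w)|^2=\sum_l|u_{j,l}(w)|^2,$$
where $(u_{j,l})_l$ is an orthonormal basis. We claim that
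\begin{equation}\label{comp}
\cK_j\le e^{C_1(T+1)}\cK_k\qquad\text{over }U_j(2)\cap U_k(2).
\end{equation}

By continuity, it is enough to check this at a point $w$ where $\pi$ is a submersion.
Let $x=\pi(w)$ and let $z$ be the coordinates of the $k$-th chart. Choose a cut-off
function $\chi$ supported in $U_j(3)\cap U_k(3)$, equal to $1$ on a ball of uniform
radius about $x$, and with uniformly bounded gradient. Put
$$\Phi=n\log|z-z(x)|^2+C_2(T+1)|z|^2,$$
where $C_2$ is such that $he^{-\Phi}$ has curvature at least $dd^c|z|^2$.

Let $u\in\mathcal H_j$. The manifold $\pi^{-1}(U_k(3))$ is weakly pseudoconvex and
K\"ahler, and $i\partial\chi\wedge\bar\partial\chi\le C_3\,dd^c|z|^2$. The $L^2$ estimate
for semipositive curvature \cite[Th\'eor\`eme 5.1]{Dem82} gives a solution of
$\bar\partial v=\bar\partial\chi\wedge u$ on this manifold with
$$\int|v|_h^2e^{-\Phi}\le C_3\int_{\{d\chi\ne0\}}|u|_h^2e^{-\Phi}\le C_4\|u\|_j^2.$$
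The form $v$ is holomorphic near $w$, and the pole of $\Phi$ forces $v(w)=0$. So
$u'=\chi u-v$ is holomorphic, $u'(w)=u(w)$, and $\|u'\|_k^2\le e^{C_1(T+1)}\|u\|_j^2$.
This proves \eqref{comp}.

Fix a smooth metric on $\cO(B)$, with canonical section $s_B$, and let $\theta$ be the
resulting curvature form of $K_P+M-B$. Division by $s_B$ maps $\mathcal H_j$
continuously to the holomorphic sections of $K_P+M-B$. These sections have no common
zero over $U_j(3)$, by Cartan's Theorem A for the coherent direct image on $U_j(4)$.
Hence $\psi_j=\log(\cK_j/|s_B|^2)$ is smooth over $U_j(3)$, and $\theta+dd^c\psi_j\ge0$.

Choose smooth functions $\tau_j$ on $X$, equal to $0$ on $U_j(1)$ and to $-1$ outside
$U_j(3/2)$, and put $A=C_1(T+1)+3$. Over $x\in X$, let $\psi$ be the regularised maximum
of the functions $\psi_j+A\tau_j$ with $x\in U_j(2)$. By \eqref{comp}, the $j$-th
function does not contribute near the boundary of $U_j(2)$. Thus $\psi$ is smooth on
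$Y$ and $\theta+dd^c\psi\ge-C_5A\omega$.
\end{proof}

We return to the manifold $P$ attached to $E$.

\begin{mydef}
A vertical divisor is a $\Q$-divisor $D$ on a manifold $Y$, obtained from $P$ by
blow-ups whose centres do not dominate $X$, such that $D$ is effective over
$X\setminus S$ and its support does not dominate $X$. We identify $D$ with its
pull-backs to higher models. It is $t$-positive if $\xi-D+t\omega$ contains a smooth
semipositive form.
\end{mydef}

By the $\partial\bar\partial$-lemma, a $t$-positive $D$ gives a weight $\varphi_D$ of
defect $t$. On $Y$ it has logarithmic poles along $D$ and a smooth remainder, so it is
regular. The zero divisor is $t_*$-positive, and we denote its weight by $\varphi_0$.

\begin{mycor}\label{reg}
There is an integer $C_0=C_0(X,\omega)\ge1$ with the following property. For each regular
weight $\varphi$ of defect $t$ and each $m\ge1$, there is a vertical divisor
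$D(\varphi,m)$ such that:
\begin{enumerate}
\item $D(\varphi,m)$ is $t'$-positive with $mt'=C_0((m+r)t+1)+\gamma_E$, where $\gamma_E$
is independent of $\varphi$ and $m$, and $\gamma_E=0$ if $c_1(E)=0$;
\item if $g$ is a local section of $S^mE$ over $X_0$, and $|g|^2e^{-(m+r)\varphi}$ is
locally integrable outside the zero section of $E^*$, then $\dv g\ge mD(\varphi,m)$.
\end{enumerate}
In particular, a strongly $\eps$-psef sheaf, $\eps>0$, has a $2C_0\eps$-positive vertical
divisor.
\end{mycor}
\begin{proof}
Apply Proposition \ref{berg} to $M=(m+r)(H+N\Xi)$, with the metric given by
Lemma \ref{ext} and $T=(m+r)t$. Over $X_0$ we have $K_P+M=mH+K_X+\det E$. In cohomology,
therefore,
$$K_P+M=m\xi+K_X+c_1(E)+Z$$
for a divisor $Z$ supported on $\Xi$. By Skoda's lemma, the multiplier ideal is trivial
along one fibre, hence over a dense Zariski open subset of $X$. The same is then true of
$\mathfrak b$. Put $D(\varphi,m)=(B-Z)/m$.

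Property 2 follows from the definition of $\mathfrak b$. For property 1, absorb $K_X$ in
$C_0$ and choose $\gamma_E$ such that $\gamma_E\omega-c_1(E)$ is semipositive. For the
last assertion, take $m$ large.
\end{proof}

\begin{mylem}\label{min}
If $D$ and $D'$ are $t$-positive vertical divisors, there is a $t$-positive vertical
divisor $D''$ with $D''\le D$ and $D''\le D'$.
\end{mylem}
\begin{proof}
Let $k$ be a common denominator. On a higher model,
$\cO(-kD)+\cO(-kD')=\cO(-kD'')$ for a vertical divisor $D''$. The weight
$\frac1k\log(e^{k\varphi_D}+e^{k\varphi_{D'}})$ has defect $t$, and it has logarithmic
poles along $D''$ with a smooth remainder.
\end{proof}

\section{Segre numbers}
Let $D$ be a $t$-positive vertical divisor on $Y$, and let $p:Y\to X$ be the projection.
Given a prime divisor $\Delta\subset X$, take a small general disc $\D$ transverse to
$\Delta$ at a general point. Let $z$ be a coordinate on $\D$ vanishing at that point, and
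trivialise $E$ near $\D$. Then $Y_\D=p^{-1}(\D)$ is a smooth modification of
$\D\times\P^{r-1}$, isomorphic to it over $z\ne0$. The restriction of $D$ is effective and
supported over $z=0$. Define the intersection number on $Y_\D$
$$\nu_\Delta(D)=\sum_{j=0}^{r-1}D\cdot\xi^j\cdot(\xi-D)^{r-1-j}.$$
The same expression on $Y$ is the class $\xi^r-(\xi-D)^r$. Its direct image is a
combination of the divisors contained in $p(D)$, and the coefficients can be computed on
general discs. Hence
\begin{equation}\label{push}
p_*(\xi-D+t\omega)^r=c_1(E)+rt\omega-\sum_\Delta\nu_\Delta(D)\Delta .
\end{equation}

Let $x=(x_1,\dots,x_r)$ be the fibre coordinates of $E^*$, and let $R_k\subset\C[z,x]$ be
the space of polynomials homogeneous of degree $k$ in $x$. Put
$$W_k=\{f\in R_k:\dv f\ge kD\text{ on }Y_\D\},\qquad
\ell_k=\dim R_k/W_k,\qquad N_k=\binom{k+r-1}{r-1}.$$

\begin{mylem}\label{len}
As $k\to\infty$ through sufficiently divisible integers, $\ell_k/(kN_k)$ tends to
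$\nu_\Delta(D)/r$. In particular $\nu_\Delta(D)\ge0$, and
$\nu_\Delta(D')\le\nu_\Delta(D)$ if $D'\le D$ are both $t$-positive.
\end{mylem}
\begin{proof}
Extend $Y_\D$ trivially to a projective modification of $\P^1\times\P^{r-1}$. Let $F$ be
the fibre over $z=0$, choose an integer $N$ with $NF\ge D$, and put $L=\xi+NF$. The class
$L-D$ is nef. For curves in $F$ this follows from $t$-positivity, and for the other curves
from $NF-D\ge0$. Since $z^{kN}R_k\subset W_k$, asymptotic Riemann--Roch gives
$$\ell_k=h^0(kL)-h^0(k(L-D))=\frac{k^r}{r!}\big(L^r-(L-D)^r\big)+o(k^r).$$
The bracket equals $\nu_\Delta(D)$, because $F\cdot D=0$.
\end{proof}

For the rest of this section $n\ge2$. We define the mass and the Segre number of $D$ by
$$\nu(D)=\sum_\Delta\nu_\Delta(D)\,\Delta\cdot\omega^{n-1},\qquad
s(D)=(\xi-D)^{r+1}\cdot\omega^{n-2}.$$

\begin{mylem}\label{mono}
Assume $c_1(E)=0$, and let $D$ be $t$-positive. Then $\nu(D)\le rt$ and
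$s(D)\ge-\binom{r+1}2t^2$. If $D'$ is also $t$-positive and $D'\le D$ over
$X\setminus S$, then
$$s(D')\ge s(D)-(r+1)t\,\nu(D).$$
\end{mylem}
\begin{proof}
Put $\beta=\xi-D+t\omega$ and $\beta'=\xi-D'+t\omega$. The first two inequalities follow from
$$0\le\beta^r\omega^{n-1}=rt-\nu(D),\qquad
0\le\beta^{r+1}\omega^{n-2}=s(D)-(r+1)t\,\nu(D)+\tbinom{r+1}2t^2 .$$
Since $\dim S\le n-3$, the form $\omega^{n-2}$ vanishes on every divisor lying over $S$.
Therefore
$$(\beta'^{\,r+1}-\beta^{r+1})\,\omega^{n-2}
=\sum_{j=0}^r(D-D')\,\beta^j\beta'^{\,r-j}\omega^{n-2}\ge0.$$
Expand both terms as above and use $\nu(D')\ge0$.
\end{proof}

To control the mass under regularisation, we need an inequality for convex functions. Let
$\lambda$ be the uniform probability measure on the simplex
$\Sigma=\{y\in\R^r_{\ge0}:\sum y_i=1\}$, with $r\ge2$, and let $\one=(1,\dots,1)$. Draw $y$
according to $\lambda$. Given $y$, draw $a\in\N^r$ with $|a|=m$ according to the multinomial
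law $\frac{m!}{a!}y^a$. The formula
$$\int_\Sigma y^a\,d\lambda=\frac{(r-1)!\,a!}{(|a|+r-1)!}$$
shows that $a$ is uniformly distributed. It also shows that the law $\lambda_a$ of $y$ given
$a$, which is proportional to $y^a\lambda$, has barycentre $(a+\one)/(m+r)$.

We use two known results.
\begin{itemize}
\item (Gr\"unbaum's inequality, \cite[Lemma 5.12]{LV07}.) For a log-concave probability
density, a closed half-space containing the barycentre has measure at least $1/e>1/3$.
\item (Bourgain \cite{Bou91}.) There is an absolute constant $\kappa$ such that
$\|f\|_{L^4}^2\le\kappa\|f\|_{L^2}^2$ for all polynomials $f$ of degree at most $2$. The
norms are taken for the uniform probability measure on any convex body, in any dimension.
\end{itemize}

\begin{mylem}\label{convex}
Let $G\ge0$ be convex and homogeneous of degree one on $\R^r_{>0}$. Put $\rho=m/(m+r)$ and
$I=(m+r)\int_\Sigma G\,d\lambda$. Then
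$$\Ex\,\lfloor G(a+\one)\rfloor\le9\,(\rho^3+\kappa\sqrt I)\,I .$$
\end{mylem}
\begin{proof}
Let $Tf(a)=\int f\,d\lambda_a$. The adjoint $T^*$ is the conditional expectation given $y$.
The spectrum of $T^*T$ is classical \cite{Der85}, and we recall the computation. For
$|\alpha|=k$, the function $T(y^\alpha)$ is a polynomial in $a$ with leading term
$a^\alpha/\prod_{i=0}^{k-1}(m+r+i)$. The function $T^*(a^\alpha)$ is a polynomial in $y$ with
leading term $y^\alpha\prod_{i=0}^{k-1}(m-i)$. So the self-adjoint operator $T^*T$ preserves
the space $\mathcal P_k$ of polynomials of degree at most $k$. On
$\mathcal P_k\cap\mathcal P_{k-1}^\perp$ it is multiplication by
$$\prod_{i=0}^{k-1}\frac{m-i}{m+r+i}\le\rho^k .$$

Let $\Pi$ be the orthogonal projection onto $\mathcal P_2$, and let $\chi$ be the indicator
function of a set of measure $q$. By the inequalities of H\"older and Bourgain,
$$\|\Pi\chi\|_2^2=\int\chi\,\Pi\chi\,d\lambda\le q^{3/4}\|\Pi\chi\|_4
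\le q^{3/4}\kappa^{1/2}\|\Pi\chi\|_2 .$$
Since polynomials are dense in $L^2(\lambda)$, it follows that
\begin{equation}\label{low}
\|T\chi\|_2^2\le\|\Pi\chi\|_2^2+\rho^3\|\chi\|_2^2\le\kappa q^{3/2}+\rho^3q .
\end{equation}

For an integer $j\ge1$, let $\chi_j$ be the indicator function of
$\{y\in\Sigma:(m+r)G(y)\ge j\}$, and let $q_j$ be the measure of this set. Then
$\sum q_j\le I$. Suppose that $G(a+\one)\ge j$. A supporting affine function of $G$ at
$(a+\one)/(m+r)$ shows that $\chi_j=1$ on a half-space through the barycentre of $\lambda_a$.
As $\lambda_a$ is log-concave, $T\chi_j(a)\ge1/3$. By Chebyshev's inequality and \eqref{low},
$$\mathrm{Prob}\big(G(a+\one)\ge j\big)\le9\,(\rho^3+\kappa\sqrt I)\,q_j .$$
Now sum over $j$.
\end{proof}

\begin{myprop}\label{shrink}
Let $r\ge2$, $1\le m\le r$ and $\rho=m/(m+r)$. Let $D$ be a $t$-positive vertical divisor,
let $\varphi=(1-\tau)\varphi_D+\tau\varphi_0$ with $0<\tau<1$, and let $D'=D(\varphi,m)$. Then
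for every prime divisor $\Delta\subset X$,
$$\nu_\Delta(D')\le9\Big(\rho^2+\frac\kappa\rho\sqrt{2\nu_\Delta(D)}\Big)\nu_\Delta(D).$$
\end{myprop}
\begin{proof}
Choose the disc $\D$ general for both $D$ and $D'$.

\emph{Step 1: a convex function.} For $0\ne f\in R_k$, let $\ini f$ be the monomial
$z^jx^\alpha$ of $f$ for which $(j,\alpha)$ is lexicographically smallest. Put
$$w(\alpha)=\min\{j: z^jx^\alpha=\ini f\text{ for some }f\in W_{|\alpha|}\},$$
and define $W'_k$, $\ell_k'$, $w'$ in the same way for $D'$. As $W_k$ is a $\C[z]$-module
containing $z^{kN}R_k$, we have $\ell_k=\sum_{|\alpha|=k}w(\alpha)$ and
$0\le w(\alpha)\le N|\alpha|$. As $W_kW_l\subset W_{k+l}$, the function $w$ is subadditive.
Hence $G(\alpha)=\lim_k w(k\alpha)/k$ exists, is at most $w(\alpha)$, and extends to a convex
homogeneous function on $\R^r_{>0}$. Riemann sums and Lemma \ref{len} give
\begin{equation}\label{mean}
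\int_\Sigma G\,d\lambda\le\frac{\nu_\Delta(D)}r .
\end{equation}

\emph{Step 2: we have $w'(a)\le\lfloor G(a+\one)\rfloor$ when $|a|=m$.}
Put $j=\lfloor G(a+\one)\rfloor$. There are $k\ge1$ and $f\in W_{k(m+r)}$ with
$$\ini f=z^lx^{k(a+\one)},\qquad l<k(j+1).$$
Let $c=(1-\tau)/k$. Then $|z^jx^a|^2|\ini f|^{-2c}$ is locally integrable on $\C^{1+r}$, that
is, $z^jx^a\in\cJ((\ini f)^c)$.

Take an integer $b>k(m+r)$, and give $z,x_1,\dots,x_r$ the degrees $b^r,b^{r-1},\dots,1$. On
monomials of degree less than $b$ in $x$, this grading induces the lexicographic order. If $d$
is the degree of $\ini f$, then
$$\tilde f(u,z,x)=u^{-d}f(u^{b^r}z,u^{b^{r-1}}x_1,\dots,ux_r)$$
is a polynomial with $\tilde f|_{u=0}=\ini f$. By the restriction theorem
\cite[Theorem 9.5.1]{Laz04}, the ideal $\cJ((\ini f)^c)$ is contained in the restriction of
$\cJ(\tilde f^c)$ to $u=0$. So there is $\tilde g\in\cJ(\tilde f^c)$ with
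$\tilde g|_{u=0}=z^jx^a$.

Give $u$ the degree $-1$. Then $\tilde f$ is homogeneous both for this grading and for the usual
degree in $x$. The same holds for its multiplier ideal, so we can take $\tilde g$ homogeneous
for both. Thus $g=\tilde g|_{u=1}$ lies in $R_m$, and $\ini g=z^jx^a$. The grading trivialises
the family over $u\ne0$, so $|g|^2|f|^{-2c}$ is locally integrable on $\C^{1+r}$.

Since $f\in W_{k(m+r)}$, we have $\log|f|^2\le k(m+r)\varphi_D+O(1)$ near $z=0$. After shrinking
$\D$, the function $|g|^2e^{-(1-\tau)(m+r)\varphi_D}$ is therefore integrable on
$\D\times\{|x|<1\}$. Let $U\subset X$ be a polydisc with axis $\D$. The weight $\varphi_D$ is psh
up to a smooth function on $U$. By the Ohsawa--Takegoshi theorem \cite{OT87}, $g$ extends to a
holomorphic function on $U\times\{|x|<1\}$ which is $L^2$ for the same weight. The weight is
invariant under $x\mapsto e^{i\theta}x$, so the part of degree $m$ of the extension is still
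$L^2$. By Corollary \ref{reg}, this part vanishes along $mD'$. Restricting to $\D$ gives
$g\in W'_m$, hence $w'(a)\le j$.

\emph{Step 3: conclusion.} Draw $y$ according to $\lambda$. Given $y$, draw $k$ independent
multinomial vectors $a^{(1)},\dots,a^{(k)}$ of size $m$. Each is uniformly distributed, and their
sum is uniformly distributed among the multi-indices of size $km$. Subadditivity of $w'$ gives
$\ell'_{km}/N_{km}\le k\,\Ex\,w'(a)$. By Lemma \ref{len} and Step 2,
$$\nu_\Delta(D')\le\frac rm\,\Ex\,\lfloor G(a+\one)\rfloor .$$
By \eqref{mean}, we have $I\le\frac{m+r}r\nu_\Delta(D)\le2\nu_\Delta(D)$ in Lemma \ref{convex},
and the result follows.
\end{proof}

\begin{mythm}[Main technical lemma]\label{tech}
There are $\delta_0,C>0$, depending only on $(X,\omega)$, such that every strongly $\eps$-psef
reflexive sheaf $E$ of rank $r$ with $c_1(E)=0$ and $0<r\eps\le\delta_0$ satisfies
$c_2(E)\cdot\omega^{n-2}\le Cr\eps$.
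\end{mythm}
\begin{proof}
Put $K=72C_0-1$. We work with $E^{\oplus K}$, which is strongly $\eps$-psef of rank $R=Kr$, and
we take $m=r$. Thus $\rho=m/(m+R)=1/(72C_0)$.

By Corollary \ref{reg} there is a $t_0$-positive vertical divisor $D_0$ with $t_0=2C_0\eps$. By
Lemma \ref{mono}, $\nu(D_0)\le Rt_0$. Lelong's lower bound for volumes gives
$v_0=v_0(X,\omega)>0$ such that $\Delta\cdot\omega^{n-1}\ge v_0$ for all prime divisors $\Delta$.
So $\nu_\Delta(D_0)\le Rt_0/v_0$, and we can choose $\delta_0$ such that
\begin{equation}\label{small}
(m+R)t_0\le1,\qquad \kappa\sqrt{2\nu_\Delta(D_0)}\le\rho^3\quad\text{for all }\Delta .
\end{equation}

Suppose that a $t_k$-positive divisor $D_k\le D_0$ has been constructed, and put
$\sigma_k=(m+R)t_k+2$. Choose $0<\tau<1$ with $(m+R)\tau t_*\le1$. By Corollary \ref{reg}, the
divisor $D'_k=D((1-\tau)\varphi_{D_k}+\tau\varphi_0,m)$ is $t_{k+1}$-positive, where
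$$t_{k+1}=C_0\sigma_k/m\ge t_k .$$
Lemma \ref{min} gives a $t_{k+1}$-positive divisor $D_{k+1}$ below both $D_k$ and $D'_k$. By
Lemma \ref{len}, Proposition \ref{shrink} and \eqref{small},
$$\nu(D_{k+1})\le18\rho^2\,\nu(D_k),\qquad\text{while}\qquad
\sigma_{k+1}=\frac{C_0}\rho\sigma_k+2\le\frac{2C_0}\rho\sigma_k .$$
The product of the two factors is $36C_0\rho=1/2$. Hence
\begin{equation}\label{geom}
\sigma_k\,\nu(D_k)\le3\cdot2^{-k}Rt_0 .
\end{equation}

Apply Lemma \ref{mono} to the pairs $D_{k+1}\le D_k$ and $0\le D_k$ (over $X\setminus S$). As
$R+1\le m+R$, we get
\begin{align*}
s(D_{k+1})&\ge s(D_k)-\frac{2C_0}\rho\,\sigma_k\,\nu(D_k),\\
s(0)&\ge s(D_k)-(R+1)\max(t_k,t_*)\,\nu(D_k).
\end{align*}
By \eqref{geom}, the last error term tends to $0$, so the uncontrolled number $t_*$ disappears
in the limit. Summing the first inequality and using \eqref{segre}, we obtain
$$K\,c_2(E)\cdot\omega^{n-2}=-s(0)\le\binom{R+1}2t_0^2+\frac{12C_0}\rho Rt_0 .$$
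Since $Rt_0=2C_0Kr\eps\le1$, this is the required bound.
\end{proof}

\section{Strongly $\eps$-pseudoeffective sheaves of small degree}
We use the following form of integrality. A class in the image of $H^k(X,\Z)\to H^k(X,\R)$
vanishes if it contains a closed current of order zero and of sufficiently small mass. Indeed,
its pairings with a fixed basis of smooth closed forms with integral periods are small integers.

\begin{mylem}\label{c1}
There is $\delta_1=\delta_1(X,\omega)>0$ with the following property. If $E$ is a strongly
$(\delta_1/r)$-psef reflexive sheaf of rank $r$, then every torsion free quotient $Q$ of $E$ with
$\deg Q\le\delta_1$ has $c_1(Q)=0$ in $H^2(X,\R)$.
\end{mylem}
\begin{proof}
Put $\eps=\delta_1/r$. By Corollary \ref{reg}, $E$ has a weight of defect $2C_0\eps$ which is
smooth outside the zero section over a dense Zariski open set. Restrict it to $Q^*\subset E^*$.
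By Remark \ref{rem1}, $Q^{**}$ is strongly $2C_0\eps$-psef. It therefore has a $t$-positive
vertical divisor with $t=4C_0^2\eps$.

Let $k\le r$ be the rank of $Q$. By \eqref{push} and Lemma \ref{len}, the class $c_1(Q)+kt\omega$
contains a closed positive current. Its mass against $\omega^{n-1}$ is
$\deg Q+kt\le(1+4C_0^2)\delta_1$. So $c_1(Q)$ contains a current of mass $O(\delta_1)$, and it
vanishes if $\delta_1$ is small.
\end{proof}

\begin{mythm}[Main Theorem]\label{main}
There is $\delta=\delta(X,\omega)>0$ such that every strongly $(\delta/r)$-psef reflexive sheaf
$E$ of rank $r$ with $\deg E\le\delta$ is a numerically flat vector bundle.
\end{mythm}
\begin{proof}
Take $\delta\le\delta_1$. By Lemma \ref{c1}, we have $c_1(E)=0$ and no torsion free quotient of
$E$ has negative degree. So $E$ is semistable. Let
$$0=E_0\subset E_1\subset\dots\subset E_l=E$$
be a Jordan--H\"older filtration, with stable torsion free quotients $Q_i=E_i/E_{i-1}$ of degree
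zero. Lemma \ref{c1}, applied to the sheaves $E/E_i$, gives $c_1(Q_i)=0$ for all $i$. If $n=1$,
the Narasimhan--Seshadri theorem ends the proof.

Let $n\ge2$ and $\delta\le\delta_0$. We have
\begin{equation}\label{JH}
c_2(E)=\sum_ic_2(Q_i^{**})+[Z],
\end{equation}
where $Z$ is the effective cycle of codimension two defined by $\bigoplus Q_i^{**}/Q_i$.

By Bando and Siu \cite[Theorem 3]{BS94}, the stable reflexive sheaf $Q_i^{**}$ has a metric on its
locally free locus whose curvature $F_i$ is square integrable and satisfies $\Lambda_\omega F_i=0$.
Put $\gamma_i=\frac1{8\pi^2}\tr(F_i\wedge F_i)$. With the Hilbert--Schmidt norm on endomorphisms,
we have pointwise
$$\gamma_i\wedge\omega^{n-2}=a_n|F_i|^2\omega^n,\qquad|\gamma_i|\le b_n|F_i|^2,$$
where $a_n,b_n>0$ depend only on $n$. In particular $\gamma_i$ is integrable. The current
$d\gamma_i$ is flat, has dimension $2n-5$, and is supported on an analytic set of real dimension
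at most $2n-6$. It vanishes by Federer's support theorem \cite[4.1.20]{Fed69}. Thus $\gamma_i$ is
closed. It represents $c_2(Q_i^{**})$, since it does so outside a set of codimension three.

It follows that $c_2(E)$ contains the current $\sum\gamma_i+[Z]$, whose mass is at most a
dimensional constant times $c_2(E)\cdot\omega^{n-2}$. By Theorem \ref{tech} this mass is
$O(\delta)$, uniformly in $r$. For $\delta$ small, integrality gives $c_2(E)=0$. Intersecting with
$\omega^{n-2}$, we find $F_i=0$ for all $i$ and $Z=0$.

Removing an analytic set of codimension at least two does not change $\pi_1(X)$. So each
$Q_i^{**}$ is a Hermitian flat vector bundle on $X$. Moreover $Q_i=Q_i^{**}$ outside an analytic
set $A$ of codimension at least three. For every vector bundle $V$, the map
$H^1(X,V)\to H^1(X\setminus A,V)$ is bijective (\cite{Sch61}; cf.\ \cite[Lemma 4]{Wu20}).

We finish as in \cite{Wu20}. If $E_{i-1}$ is locally free, the extension
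$0\to E_{i-1}\to E_i\to Q_i^{**}\to0$ on $X\setminus A$ prolongs to an extension of vector bundles
on $X$. Its middle term is $E_i$, because $E_i$ is reflexive. By induction, $E$ is an iterated
extension of Hermitian flat bundles, hence numerically flat.
\end{proof}

\begin{mycor}
Let $A$ be a line bundle on a projective manifold $X$. There is $K=K(X,A)$ such that a reflexive
sheaf $E$ of rank $r$ with $c_1(E)=0$ is a numerically flat vector bundle whenever
$S^{[m]}E\otimes A$ is generically globally generated for one integer $m\ge Kr$.
\end{mycor}
\begin{proof}
Fix a smooth metric on $A$ with curvature at most $a\omega$, $a>0$. A basis $(g_j)$ of
$H^0(X,S^{[m]}E\otimes A)$ gives the regular weight $\frac1m\log\sum|g_j(\zeta)|^2$, of defect
$a/m$. Take $K=a/\delta$.
\end{proof}

\begin{myrem}
The linear bound is optimal. On the curve $\Gamma$ of Example \ref{ex1}, take
$\deg A=2g(\Gamma)+1$. For $m\le r-1$, all slopes of $S^m(F\oplus\det F^{-1})\otimes A$ are at least
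$2g(\Gamma)$, so this bundle is globally generated. We do not know whether $\delta/r$ can be
replaced by a constant in Theorem \ref{main} when $X$ is simply connected.
\end{myrem}

\section{Klt spaces}
Now let $(X,\omega)$ be a connected normal compact K\"ahler space which is klt for some boundary.
In Definition \ref{def}, $X_0$ is the set of smooth points at which $E$ is locally free. Psh
functions still extend across analytic sets of codimension two, by the theorem of Grauert and
Remmert.

\begin{mythm}[Theorem A]
There is $\delta=\delta(X,\omega)>0$ such that, for every strongly $(\delta/r)$-psef reflexive sheaf
$E$ of rank $r$ with $\deg E\le\delta$, the reflexive pull-back of $E$ to some finite quasi-\'etale
cover is a numerically flat vector bundle.
\end{mythm}
\begin{proof}
We may assume $n\ge2$ and $\int_X\omega^n=1$.

\emph{Step 1: orbifold Chern classes.} The space $X$ has quotient singularities in codimension two.
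By \cite{Ou24} (see also \cite{KO25}), there is a projective modification $X'\to X$ such that $X'$
has only quotient singularities. It is an isomorphism over an open set $X^\circ$ whose complement
is analytic of codimension at least three. We use orbifold charts which are \'etale in codimension
one, and we fix a common multiple $d$ of the orders of the local groups.

On the charts of $X'$, the reflexive pull-back of $E$ is locally free in codimension two. So $E$ is
an orbifold vector bundle outside an analytic set $S\supset X\setminus X^\circ$ of codimension at
least three. This gives classes
$$\hat c_i(E)\in H^{2i}(X\setminus S,\R)=H^{2i}(X^\circ,\R),\qquad i=1,2 .$$
They lie in discrete subgroups independent of $E$. Indeed, they become integral on the manifold of
injective linear maps from the orbifold tangent spaces of $X^\circ$ to $\C^{n+2}$, and this manifold
has the same real cohomology as $X^\circ$ in degrees at most $4$. The class $\omega^{n-2}$ comes from
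$H_c^{2n-4}(X\setminus S,\R)$. Thus $\hat c_2(E)\cdot\omega^{n-2}$ is defined, and intersection
numbers with $\omega^{n-2}$ can be computed over $X\setminus S$.

Fix closed forms with compact support in $X^\circ$ whose classes span $H_c^{2n-2}(X^\circ,\R)$ and
$H_c^{2n-4}(X^\circ,\R)$. We construct them from \v Cech cocycles and a smooth partition of unity on
$X$, so that they are bounded with respect to $\omega$. We call them test forms. A class
$\hat c_i(E)$ vanishes if its pairings with the test forms are small enough.

\emph{Step 2: Theorem \ref{tech} and Lemma \ref{c1} hold with $\hat c_i$ in place of $c_i$.}
Put $X_0=X_{\rm reg}\setminus S$. Independently of $E$, fix a resolution $\hat X\to X$ by blow-ups
over the singular locus. Fix also a K\"ahler form $\hat\omega\ge\omega$ on $\hat X$ whose class differs
from $2\omega$ by an exceptional $\Q$-divisor.

Choose the resolution $P$ of the main component of $\P(E)$, unchanged over $X_0$, so that it also maps
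to $\hat X$ and, by the Veronese map, to $\P(S^{[d]}E)$. We arrange that
$\Xi=\pi^{-1}(X\setminus X_0)$ is a divisor. We keep $H$, but now let $\xi$ be the pull-back of
$\frac1dc_1(\cO_{\P(S^{[d]}E)}(1))$. The zero divisor is again $t_*$-positive for some $t_*$.

Taking products of the translates of a local section under a local group, we see that $S^{[d]}E$
generates $\cO(d)$ on the orbifold projective bundle over $X\setminus S$. So over $X\setminus S$ the
class $\xi$ is the pull-back of the orbifold tautological class, and \eqref{segre} holds there with
$\hat c_i$. Vertical divisors are still required to be effective over $X\setminus S$.

Lemmas \ref{ext} and \ref{min} hold with the same proofs. For Corollary \ref{reg}, apply
Proposition \ref{berg} to $P\to(\hat X,\hat\omega)$, and round the coefficient of $\hat\omega$ up to an
integer. In that proof $K_X$ becomes $K_{\hat X}$, and $\det E$ becomes a line bundle $L$ on $\hat X$
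which extends it. A rational $2$-class on $P$ which vanishes outside $\Xi$ is a rational combination
of the components of $\Xi$. This applies to $c_1(H)-\xi$, to $\hat\omega-2\omega$, and to $c_1(L)$ when
$\hat c_1(E)=0$. These terms are absorbed in the divisor $Z$ of that proof, and the factor $2$ is
absorbed in $C_0$. The resulting divisor $D(\varphi,m)$ is effective over $X\setminus S$. Indeed, its
weight over $X_0$ extends across codimension two in the orbifold charts, so it is locally bounded
above there.

Section 4 is unchanged. Its local arguments take place at general points of divisors, which lie in
$X_0$, and the bounds $\dim S\le n-3$ and $v_0>0$ still hold. In Lemma \ref{c1}, we pair \eqref{push}
with the test forms.

\emph{Step 3: flatness.} As in Theorem \ref{main}, $E$ is semistable and its Jordan--H\"older quotients
have $\hat c_1(Q_i^{**})=0$. Enlarge $S$ so that all $E_i$ and $Q_i^{**}$ are orbifold bundles outside
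$S$. Formula \eqref{JH} holds for $\hat c_2$. Here $Z$ is the effective cycle of codimension two given
by the cokernels of the maps $E_i\to Q_i^{**}$ in the charts, and it has coefficients in $\frac1d\Z$.

Let $Q$ be one of the $Q_i^{**}$. We use the metrics from the proof of the orbifold
Bogomolov--Gieseker inequality (\cite{Ou25}; see also \cite{FO25}). There is a modification of $X$ by
a compact K\"ahler orbifold $(\tilde X,\tilde\omega)$, isomorphic to $X$ outside a subset of $X$ of
codimension three, on which $Q$ extends to an orbifold vector bundle. For small $u>0$ this bundle is
stable with respect to $\omega_u=\omega+u\tilde\omega$. By \cite{Fau22} it has a Hermite--Einstein
metric, with curvature $F_u$.

As $u\to0$, the degree of this bundle and the number $c_1^2\cdot\omega_u^{n-2}$ tend to $0$. By the
Chern--Weil formula, $\|F_u\|^2_{L^2(\omega_u)}$ tends to a positive dimensional constant times
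$\hat c_2(Q)\cdot\omega^{n-2}$. In particular this number is non-negative. Let $\eta$ be a test form of
degree $2n-4$. We integrate $\tr(F_u\wedge F_u)\wedge\eta$ and use $\omega_u\ge\omega$, to get
$$|\hat c_2(Q)\cdot\eta|\le C(n)\,\sup|\eta|_\omega\ \hat c_2(Q)\cdot\omega^{n-2}.$$

All terms on the right of \eqref{JH} thus have non-negative degree. By Step 2 these degrees are
$O(\delta)$. For $\delta$ small, Step 1 gives $\hat c_2(Q_i^{**})=0$, and the lower bound for volumes of
subvarieties gives $Z=0$.

By \cite[Theorem 1.2]{FO25}, a stable reflexive sheaf on $X$ with $\hat c_1=0$ and
$\hat c_2\cdot\omega^{n-2}=0$ becomes a Hermitian flat bundle on a finite quasi-\'etale cover. Take one
cover $X^\sharp$ which works for all the $Q_i^{**}$, and denote reflexive pull-backs by $\sharp$. The
charts of $X^\circ$ factor locally through $X^\sharp$, and taking invariants under a finite group is
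exact. Since $Z=0$, the sequences $0\to E_{i-1}^\sharp\to E_i^\sharp\to Q_i^\sharp\to0$ are exact
outside codimension three. The space $X^\sharp$ is klt for some boundary, hence Cohen--Macaulay. So the
extension theorem for $H^1$ of \cite{Sch61} applies to it, and we conclude as in Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{dFEM04}\small
\bibitem[Bai25]{Bai25} B. Baily, On lower bounds for the F-pure threshold of equigenerated ideals, arXiv:2506.18891.
\bibitem[BS94]{BS94} S. Bando, Y.-T. Siu, Stable sheaves and Einstein--Hermitian metrics, in \emph{Geometry and analysis on complex manifolds}, World Scientific, 1994.
\bibitem[BC11]{BC11} S. Boucksom, H. Chen, Okounkov bodies of filtered linear series, \emph{Compos. Math.} 147 (2011).
\bibitem[Bou91]{Bou91} J. Bourgain, On the distribution of polynomials on high dimensional convex sets, in \emph{Lecture Notes in Math.} 1469, Springer, 1991.
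\bibitem[CCM21]{CCM21} F. Campana, J. Cao, S. Matsumura, Projective klt pairs with nef anti-canonical divisor, \emph{Algebr. Geom.} 8 (2021).
\bibitem[CDM26]{CDM26} J. Cao, Y. Deng, S. Matsumura, A flatness criterion for pseudo-effective sheaves on compact K\"ahler spaces, arXiv:2609.05154.
\bibitem[dF06]{dF06} T. de Fernex, Length, multiplicity, and multiplier ideals, \emph{Trans. Amer. Math. Soc.} 358 (2006).
\bibitem[dFEM04]{dFEM04} T. de Fernex, L. Ein, M. Musta\c t\u a, Multiplicities and log canonical threshold, \emph{J. Algebraic Geom.} 13 (2004).
\bibitem[Dem82]{Dem82} J.-P. Demailly, Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete, \emph{Ann. Sci. \'Ec. Norm. Sup.} 15 (1982).
\bibitem[Dem92]{Dem92} J.-P. Demailly, Regularization of closed positive currents and intersection theory, \emph{J. Algebraic Geom.} 1 (1992).
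\bibitem[DPS94]{DPS94} J.-P. Demailly, T. Peternell, M. Schneider, Compact complex manifolds with numerically effective tangent bundles, \emph{J. Algebraic Geom.} 3 (1994).
\bibitem[Der85]{Der85} M.-M. Derriennic, On multivariate approximation by Bernstein-type polynomials, \emph{J. Approx. Theory} 45 (1985).
\bibitem[Fau22]{Fau22} M. Faulk, Hermitian-Einstein metrics on stable vector bundles over compact K\"ahler orbifolds, arXiv:2202.08885.
\bibitem[Fed69]{Fed69} H. Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem[FO25]{FO25} X. Fu, W. Ou, Orbifold Bogomolov-Gieseker inequalities on compact K\"ahler varieties, arXiv:2511.03530.
\bibitem[HP19]{HP19} A. H\"oring, T. Peternell, Algebraic integrability of foliations with numerically trivial canonical bundle, \emph{Invent. Math.} 216 (2019).
\bibitem[HIM22]{HIM22} G. Hosono, M. Iwai, S. Matsumura, On projective manifolds with pseudo-effective tangent bundle, \emph{J. Inst. Math. Jussieu} 21 (2022).
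\bibitem[KKL88]{KKL88} J. Kahn, G. Kalai, N. Linial, The influence of variables on Boolean functions, \emph{Proc. 29th FOCS}, 1988.
\bibitem[KO25]{KO25} J. Koll\'ar, W. Ou, Orbifold modifications of complex analytic spaces, arXiv:2512.20708.
\bibitem[Lan26]{Lan26} A. Langer, Weak positivity and weak flatness of vector bundles, arXiv:2609.32751.
\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.
\bibitem[LV07]{LV07} L. Lov\'asz, S. Vempala, The geometry of logconcave functions and sampling algorithms, \emph{Random Structures Algorithms} 30 (2007).
\bibitem[OT87]{OT87} T. Ohsawa, K. Takegoshi, On the extension of $L^2$ holomorphic functions, \emph{Math. Z.} 195 (1987).
\bibitem[Ou24]{Ou24} W. Ou, Orbifold modifications of complex analytic varieties, arXiv:2401.07273.
\bibitem[Ou25]{Ou25} W. Ou, Orbifold Chern classes and Bogomolov-Gieseker inequalities, arXiv:2512.22273.
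\bibitem[Sch61]{Sch61} G. Scheja, Riemannsche Hebbarkeitss\"atze f\"ur Cohomologieklassen, \emph{Math. Ann.} 144 (1961).
\bibitem[Wu20]{Wu20} X. Wu, Strongly pseudo-effective and numerically flat reflexive sheaves, arXiv:2004.14676.
\end{thebibliography}
\end{document}
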